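\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zo}{\mathcal{Z}}
\newcommand{\Ju}{\mathcal{J}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Direct Proof that Endpoints of Julia Sets of Zorich Maps Explode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For small $\lambda>0$ the Julia set of the Zorich map $\lambda\Zo$ is a union of disjoint curves, each joining an endpoint to $\infty$. Tsantaris proved that the set of endpoints is totally separated and becomes connected when $\infty$ is added. His proof uses a topological model of the Julia set and the uniqueness of the Lelek fan.

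We give a short proof, for the same range of $\lambda$, that uses neither. It applies Erd\H{o}s's argument for the rational points of Hilbert space to the preimages of one repelling fixed point.
\end{abstract}

\maketitle

\section{Introduction}

When $0<\lambda<1/e$, the Julia set of the exponential map $E_\lambda(z)=\lambda e^z$ is made up of uncountably many disjoint curves, each running from a finite endpoint to $\infty$ \cite{DK}. Mayer \cite{Mayer} discovered that the endpoints form a totally disconnected set whose union with $\infty$ is connected. In fact they form a \emph{totally separated} set: for any two distinct endpoints, some relatively clopen subset contains one and not the other. We call $\infty$ an \emph{explosion point} for a set $E\subset\R^d$ if $E$ is totally separated and $E\cup\{\infty\}$ is connected.

Zorich \cite{Zorich} constructed a quasiregular counterpart of the exponential map in $\R^3$. Bergweiler \cite{Berg} showed that for suitable parameters it produces the same picture of curves and endpoints, and Bergweiler and Nicks \cite{BN} identified the union of these curves with the Julia set. Tsantaris \cite{Ts} then proved the analogue of Mayer's theorem.

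The proof in \cite{Ts} follows the work of Aarts and Oversteegen \cite{AO} in the plane. It constructs a three-dimensional straight brush, shows that the brush is homeomorphic to the Julia set, and shows that its compactification is a Lelek fan. It then invokes the uniqueness of that fan \cite{BO,Char} and Lelek's theorem on its endpoints \cite{Lelek}. The related planar results in \cite{AR,CES,Lip} also obtain connectedness from the Lelek fan. Here we work with the map itself and need none of these steps.

We first recall the construction. Let $h$ be a sense-preserving $L$ bi-Lipschitz map of the square $Q=[-1,1]^2$ onto the upper hemisphere $\{x\in\R^3:|x|=1,\ x_3\geq0\}$. On $Q\times\R$ set
\[
\Zo(x_1,x_2,x_3)=e^{x_3}h(x_1,x_2).
\]
Extend $\Zo$ to $\R^3$ by reflecting in the faces of the beams in the domain and in the plane $x_3=0$ in the range. The extension has periods $(4,0,0)$ and $(0,4,0)$. We write $\Zo_\lambda=\lambda\Zo$ and denote its Julia set by $\Ju(\Zo_\lambda)$.

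A \emph{hair} is a set $\Gamma\subset\R^3$ admitting a homeomorphism $\gamma:[0,\infty)\to\Gamma$ with $\gamma(t)\to\infty$ as $t\to\infty$. Its \emph{endpoint} is $\gamma(0)$.

\begin{theorem}[Bergweiler and Nicks \cite{Berg,BN}]\label{hairs}
If $\lambda>0$ is small enough, then $\Ju(\Zo_\lambda)$ is a union of uncountably many pairwise disjoint hairs.
\end{theorem}

\begin{remark}
As observed in \cite{Ts}, it suffices that $\lambda<e^{-(\log L+L)}$. We check this in Section \ref{range}, so that no result of \cite{Ts} is assumed.
\end{remark}

The theorem we prove is the following.

\begin{theorem}[Tsantaris {\cite[Theorem 2]{Ts}}]\label{main}
Let $0<\lambda<e^{-(\log L+L)}$ and let $\En$ be the set of endpoints of the hairs of $\Ju(\Zo_\lambda)$. Then $\En$ is totally separated and $\En\cup\{\infty\}$ is connected. That is, $\infty$ is an explosion point for $\En$.
\end{theorem}

The scheme of the proof comes from Erd\H{o}s \cite{Erdos}. He showed that a nonempty bounded set of rational points in $\ell^2$ is never clopen, by choosing coordinates one at a time so as to stay in the set while approaching its complement. We choose the entries of an itinerary in the same way. Endpoint sets of exponential maps have been related to Erd\H{o}s's spaces before, through topological models and characterization theorems \cite{KOT,Lip}.

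The other ingredients also have precedents. Endpoints are obtained as limits of iterated preimages in \cite{Bar} and \cite[Section 3]{Berg}. Estimate \eqref{low} below is a backward form of the head-start estimates in \cite[Section 3]{Berg} and \cite{RRRS}. Our contribution is to combine these ideas so that the model and the fan become unnecessary. The further results of \cite{Ts} on brushes and hairy surfaces are not reproved here.

Section \ref{idea} sets up the notation and deduces Theorem \ref{main} from a description of the endpoints, which is proved in Section \ref{limits}. Section \ref{range} contains the verification of Theorem \ref{hairs} in the stated range of parameters.

\section{Main idea and preliminaries for the proof of Theorem \ref{main}}\label{idea}

Fix $0<\lambda<e^{-(\log L+L)}$ and write $f=\Zo_\lambda$. We put $p(x)=(x_1,x_2)$ and call $p_3(x)=x_3$ the \emph{height} of $x$. By construction,
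\begin{equation}\label{modulus}
|f(x)|=\lambda e^{p_3(x)}.
\end{equation}
Choose $R>L$ with $\lambda\leq e^{-(\log R+R)}$, and set
\[
\alpha=L/R<1,\qquad M=\log(R/\lambda),\qquad H=\{x\in\R^3:x_3\geq M\}.
\]
Since $L\geq1$, we have $M\geq R+2\log R>R>1$.

Let $S=\{r\in\mathbb{Z}^2:r_1+r_2\text{ is even}\}$. For $r\in S$ let $P(r)$ be the open square $2r+(-1,1)^2$, and let $T_r=P(r)\times(M,\infty)$. The preimage under $f$ of the half-space $x_3>0$ is the disjoint union of the beams $P(r)\times\R$, $r\in S$, and each of them is mapped homeomorphically onto that half-space. Let $\Lambda_r$ be the corresponding inverse branch. The next estimate is standard; compare \cite[Section 2]{Berg} and \cite[Section 2]{Ts}.

\begin{lemma}\label{contraction}
For every $r\in S$ we have $\Lambda_r(H)\subset T_r$ and
\[
|\Lambda_r(u)-\Lambda_r(v)|\leq\alpha|u-v|\qquad\text{for }u,v\in H.
\]
\end{lemma}

\begin{proof}
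If $u\in H$, then $|u|>R$, so $\Lambda_r(u)$ has height $\log(|u|/\lambda)>M$ by \eqref{modulus}. Almost everywhere on $Q\times\R$ we have $D\Zo(x)w=e^{x_3}\bigl(Dh\,(w_1,w_2)+w_3h\bigr)$, and the two summands are orthogonal because $|h|=1$. Hence
\begin{equation}\label{derivative}
L^{-1}e^{x_3}|w|\leq|D\Zo(x)w|\leq Le^{x_3}|w|\qquad\text{for all }w\in\R^3.
\end{equation}
By reflection this holds for almost every $x\in\R^3$. Thus the locally Lipschitz map $\Lambda_r$ satisfies $|D\Lambda_r(u)|\leq L/|u|\leq\alpha$ almost everywhere on the convex set $H$, and the estimate follows.
\end{proof}

Consider the closed set
\[
J=\{x\in\R^3:f^k(x)\in H\text{ for all }k\geq0\}.
\]
If $x\in J$ and $k\geq0$, then $f^k(x)=\Lambda_{s_k}(f^{k+1}(x))\in T_{s_k}$ for exactly one $s_k\in S$. The sequence $s=s_0s_1s_2\dots$ is the \emph{itinerary} of $x$, and $J_s$ denotes the set of points of $J$ with itinerary $s$. As the sets $T_r$ are open and disjoint,
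\begin{equation}\label{locconst}
\text{each entry $s_k$ is a locally constant function of $x\in J$.}
\end{equation}
We use Theorem \ref{hairs} in the following form, which is checked in Section \ref{range}.

\begin{lemma}\label{structure}
We have $\Ju(f)=J$, and every nonempty $J_s$ is a hair.
\end{lemma}

So $\En$ consists of the endpoints of the nonempty sets $J_s$.

The main idea is to reach all endpoints from a single one. By Lemma \ref{contraction} and Banach's theorem, $\Lambda_{\mathbf 0}$ has a fixed point $\xi\in H$, where $\mathbf 0=(0,0)$. Abbreviate $\Lambda_{s_0\dots s_n}=\Lambda_{s_0}\circ\dots\circ\Lambda_{s_n}$. The point $\Lambda_{s_0\dots s_n}(\xi)$ lies in $J$ and has itinerary $s_0\dots s_n\mathbf{000}\dots$.

\begin{theorem}\label{limit}
Let $s=s_0s_1\dots$ be any sequence in $S$, and put $z_n=\Lambda_{s_0\dots s_n}(\xi)$.
\begin{enumerate}
\item[(i)] Every accumulation point of $(z_n)$ in $\R^3$ belongs to $J_s$.
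\item[(ii)] If $J_s\neq\emptyset$, then $(z_n)$ converges to the endpoint of $J_s$.
\end{enumerate}
\end{theorem}

In particular, every point $\Lambda_{s_0\dots s_n}(\xi)$ is an endpoint: apply (ii) to $s_0\dots s_n\mathbf{000}\dots$, for which the sequence is eventually constant. By (ii) again, these points are dense in $\En$.

\begin{proof}[Proof of Theorem \ref{main}]
Distinct endpoints have distinct itineraries, so $\En$ is totally separated by \eqref{locconst}.

Suppose that $\En\cup\{\infty\}$ is disconnected. Then it has a nonempty clopen subset $A$ with $\infty\notin A$. Since $A$ is closed, it is bounded. Since $A$ is open, it contains a point $z_N=\Lambda_{s_0\dots s_N}(\xi)$. We extend $s_0\dots s_N$ to an infinite sequence, one entry at a time.

Assume that $z_n=\Lambda_{s_0\dots s_n}(\xi)\in A$. Periodicity gives $\Lambda_{(2j,0)}(\xi)=\xi+(4j,0,0)$, so the points
\[
q_j=\Lambda_{s_0\dots s_n}\bigl(\xi+(4j,0,0)\bigr),\qquad j=0,1,2,\dots,
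\]
are endpoints. We have $q_0=z_n\in A$, and $|q_{j+1}-q_j|\leq4\alpha^{n+1}$ by Lemma \ref{contraction}. The sequence $(q_j)$ is unbounded, because its image under the continuous map $f^{n+1}:\R^3\to\R^3$ is unbounded. Hence there is a $j$ with $q_j\in A$ and $q_{j+1}\notin A$. Put $s_{n+1}=(2j,0)$. Then $z_{n+1}=q_j$, so
\[
z_{n+1}\in A\qquad\text{and}\qquad\dist(z_{n+1},\En\setminus A)\leq4\alpha^{n+1}.
\]

The resulting sequence $(z_n)$ is bounded. By Theorem \ref{limit}(i) the set $J_s$ is nonempty, and by (ii) the sequence converges to a point of $\En$. This point lies in the closures of both $A$ and $\En\setminus A$, which is impossible since $A$ is clopen.
\end{proof}

\section{Proving Theorem \ref{limit}}\label{limits}

\begin{proof}[Proof of Theorem \ref{limit}]
The point $z_n$ lies in the closed set $J$, and its itinerary begins with $s_0\dots s_n$. So (i) follows from \eqref{locconst}.

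For (ii), let $\gamma:[0,\infty)\to J_s$ parametrize the hair and let $y=\gamma(0)$. Put $K=p_3(\xi)+1$. Then $K>2$, and so $K+4\leq e^K$. We will use twice that points $u,v$ in the same set $T_r$ satisfy $|p(u)-p(v)|<3$.

\smallskip
\textbf{The orbit of $z_n$ is never much higher than that of $y$.} We claim that
\begin{equation}\label{low}
p_3(f^k(z_n))\leq p_3(f^k(y))+K\qquad\text{for }0\leq k\leq n.
\end{equation}
This is true for $k=n$, since $f^n(z_n)=\Lambda_{s_n}(\xi)$ has the same height as $\xi$ by \eqref{modulus}. Suppose that it is true for some $k\geq1$. The points $u=f^k(z_n)$ and $v=f^k(y)$ both lie in $T_{s_k}$, so $|p(u)|\leq|p(v)|+3$. Also $0<p_3(u)\leq p_3(v)+K$ and $|v|>1$. Therefore
\[
|u|\leq|v|+K+3\leq(K+4)|v|\leq e^K|v|.
\]
By \eqref{modulus}, the inequality $|u|\leq e^K|v|$ is exactly \eqref{low} for $k-1$. This proves the claim.

Since $z_n\in T_{s_0}$, the case $k=0$ shows that $(z_n)$ is bounded. By (i), any accumulation point has the form $\gamma(t_0)$, and it remains to show that $t_0=0$.

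\smallskip
\textbf{No other point of the hair stays this low.} Consider the continuous functions
\[
d_k(t)=p_3\bigl(f^k(\gamma(t))\bigr)-p_3\bigl(f^k(y)\bigr).
\]
Passing to the limit in \eqref{low} gives $d_k(t_0)\leq K$ for every $k$. The points $\gamma(t)$ and $y$ have the same itinerary, so Lemma \ref{contraction} gives $|f^k(\gamma(t))-f^k(y)|\geq\alpha^{-k}|\gamma(t)-y|$. As both images lie in $T_{s_k}$,
\begin{equation}\label{apart}
|d_k(t)|\geq\alpha^{-k}|\gamma(t)-y|-3.
\end{equation}
Heights in $J$ are positive, so each $d_k$ is bounded below. Hence \eqref{apart} shows that $d_k(t)\to+\infty$ as $t\to\infty$.

Suppose that $t_0>0$. Since $\gamma$ is injective and tends to $\infty$, the point $y$ has positive distance from $\gamma([t_0,\infty))$. By \eqref{apart} we can then fix $k$ so large that $|d_k(t)|>K$ for all $t\geq t_0$. But $d_k(t_0)\leq K$ and $d_k(t)\to+\infty$, so $d_k$ takes the value $K$ somewhere on $[t_0,\infty)$. This contradiction shows that $t_0=0$.
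\end{proof}

\section{Proving Lemma \ref{structure}}\label{range}

This section only confirms that the known description of the Julia set, which the statement of Theorem \ref{main} presupposes, is valid for our $\lambda$. We quote the following from \cite[Theorem 1 and Section 3, Propositions 3.1 and 3.2]{Berg}. Here $\ell(D\Zo(x))=\inf_{|w|=1}|D\Zo(x)w|$.

\begin{theorem}[Bergweiler]\label{bergweiler}
Let $0<\alpha<1$ and $m_1<m_2$. Suppose that $|D\Zo(x)|\leq\alpha$ almost everywhere on $\{x_3\leq m_1\}$ and that $\ell(D\Zo(x))\geq1/\alpha$ almost everywhere on $\{x_3\geq m_2\}$. Let $a\geq e^{m_2}-m_1$ and $g=\Zo-(0,0,a)$. Then for every sequence $(s_k)_{k\geq0}$ in $S$, the set
\[
\{x\in\R^3:g^k(x)\in P(s_k)\times(m_2,\infty)\text{ for all }k\geq0\}
\]
is either empty or a hair. These sets together form the complement of the basin of an attracting fixed point of $g$.
\end{theorem}

Recall from \cite{BN} that $x\in\Ju(f)$ means that $\R^3\setminus\bigcup_{k\geq1}f^k(U)$ has conformal capacity zero for every neighbourhood $U$ of $x$. A single point has capacity zero, and a set containing a ball does not.

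\begin{proof}[Proof of Lemma \ref{structure}]
By \eqref{derivative} and the choice of $R$, the hypotheses of Theorem \ref{bergweiler} hold with $\alpha=L/R$, $m_2=-m_1=\log R$ and $a=\log(1/\lambda)$. Translation by $(0,0,a)$ conjugates $g$ to $f$, and $m_2+a=M$. So every nonempty $J_s$ is a hair.

The equality $\Ju(f)=J$ is stated in \cite[Example 7.1]{BN} for large $a$. We include a proof for our range, which uses spherical shells as is done there. By \eqref{modulus},
\[
f(\R^3\setminus H)\subset B(0,R)\subset\R^3\setminus H.
\]
So if $x\notin J$, then $\bigcup_k f^k(U)$ is bounded for some neighbourhood $U$ of $x$, and $x\notin\Ju(f)$.

Now let $x\in J$, $U=B(x,\varepsilon)$ and $N\geq3$. By Lemma \ref{contraction}, $f^n(U)$ contains $H\cap B(f^n(x),\alpha^{-n}\varepsilon)$. For large $n$ it therefore contains the box $f^n(x)+[0,4]^2\times[0,N]$. By periodicity, $f$ maps this box onto the shell $\{u:\rho\leq|u|\leq e^N\rho\}$, where $\rho=|f^{n+1}(x)|>1$. The shell contains the box $(\rho,0,0)+[0,4]^2\times[-N,N]$, whose image is $\{u:\lambda e^{-N}\leq|u|\leq\lambda e^N\}$. Since $N$ is arbitrary, $\bigcup_{k\geq1}f^k(U)=\R^3\setminus\{0\}$, and $x\in\Ju(f)$.
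\end{proof}

\end{document}
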